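\documentclass{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{A short proof of the fiber sequence for the $h$-cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\res}{res}

\newcommand{\cob}{\mathcal{C}_\theta}
\newcommand{\hcob}{\mathcal{C}_\theta^{\sim}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dell}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
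\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Raptis and Steimle which compares the loop space of the $h$-cobordism category with the $h$-cobordism space. We realize the comparison map as composition with a single morphism of the cobordism category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Smooth $d$-dimensional cobordisms are the morphisms of a topological category, whose classifying space was determined in \cite{GMTW} for closed objects and in \cite{Genauer} for objects with boundary. Raptis and Steimle \cite{RS} studied the subcategory of $h$-cobordisms. They related its loop space to the $h$-cobordism space of a compact manifold and thereby, through \cite{WJR}, to algebraic $K$-theory. In this paper we give a simpler proof of their main theorem.

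\medskip

All manifolds are smooth. A cobordism $W$ between compact $(d-1)$-manifolds $M$ and $Q$ has three boundary faces: its \emph{ends} $M$ and $Q$, and its \emph{horizontal boundary} $\dell_hW$, which is a cobordism from $\dell M$ to $\dell Q$. We call $W$ an \emph{$h$-cobordism} if the four inclusions
\[M\to W\leftarrow Q,\qquad \dell M\to\dell_hW\leftarrow\dell Q\]
are homotopy equivalences. A vector bundle $\theta$ of rank $d$ determines a cobordism category $\cob$ of manifolds with $\theta$-structure, and the $h$-cobordisms form a subcategory $\hcob$.

A \emph{$\dell$-trivial $h$-cobordism} $(W;M,N)$ on $M$ is a compact $d$-manifold with $\dell W=M\cup N$ and $M\cap N=\dell M=\dell N$, such that $M\to W\leftarrow N$ are homotopy equivalences. Bundles of these, trivialized along $M$, are classified by the \emph{$h$-cobordism space} $\HH(M)$.

\begin{thm}[{\cite[Theorem 1.1]{RS}}]\label{thm:main}
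Suppose that $d\geq7$. For every object $M$ of $\hcob$ and every $\dell$-trivial $h$-cobordism $(W;M,N)$, there is a homotopy fiber sequence
\[\Emb^\sim_\theta(M,N)\to\Omega_MB\hcob\to\HH(M),\]
with the homotopy fiber formed over $W$.
\end{thm}

A point of $\Emb^\sim_\theta(M,N)$ is an embedding of $M$ in the interior of $N$ whose complement is an $h$-cobordism, together with a homotopy between the two resulting $\theta$-structures on $M$ (Definition \ref{def:hemb}).

\medskip

The proof starts from the observation that $(W;M,N)$ is itself a morphism of the full cobordism category: it goes from $M$ to the empty manifold, and $N$ is its horizontal boundary. So $\HH(M)$ is equivalent to a union of components of $\cob(M,\varnothing)$. We map $\hcob(M,M)$ to it by composing with one fixed morphism $M\to\varnothing$, the \emph{quarter turn} of $M$.

The homotopy fibers of composition with any morphism $L$ are spaces of embeddings of $L$ (Section \ref{sec:gluing}). We use this twice. The quarter turn shrinks onto its horizontal boundary, which is a copy of $M$, so its embeddings in $W$ amount to embeddings of $M$ in $N$ (Section \ref{sec:comparison}). An $h$-cobordism fits inside a collar, so its embeddings form a contractible space. This identifies $\hcob(M,M)$ with the loop space (Section \ref{sec:loops}).

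In \cite{RS}, the comparison map is defined by straightening corners in families, which is the subject of an appendix. Its fibers are found in \cite[5.2--5.4]{RS} by passing to auxiliary models of both spaces, decomposing an embedding space into orbits, and then adding $\theta$-structures in a separate step. Inverses of morphisms, with their embeddings and $\theta$-structures, are constructed by hand. The two applications of Proposition \ref{prop:gluing} replace these steps.

\medskip

Three short arguments are adapted from \cite{RS} and proved again here: the fibration property in Lemma \ref{lem:fibration}, the two-step reduction in Lemma \ref{lem:inverse}, and the use of Segal's theorem in Proposition \ref{prop:loops}. Proposition \ref{prop:gluing} is a form of the well-known delooped isotopy extension sequence; for variants, see \cite[Section 3]{ME} and \cite[Section 5]{BB}. Bending a cylinder through a right angle is also a familiar device in cobordism theory. What we add is its use to turn the comparison map into a composition map, so that one fiber calculation gives both halves of the theorem.

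\section{The $h$-cobordism category}\label{sec:category}

In this section we recall the category of \cite[Section 2]{RS} and state the classical facts about embeddings that we need.

Let $\RR_+=[0,\infty)$ and let $\eps$ be the trivial line bundle. A \emph{$\theta$-structure} is a bundle map (a fiberwise isomorphism) $l_W\colon TW\to\theta$ for a $d$-manifold $W$, and $l_M\colon\eps\oplus TM\to\theta$ for a $(d-1)$-manifold $M$. Such maps are the sections of a fiber bundle over the manifold. Hence restricting them to a compact submanifold is a Serre fibration, whose fibers are weakly contractible if the inclusion is a homotopy equivalence.

\begin{defn}
The objects of the non-unital category $\cob$ are the compact $(d-1)$-dimensional submanifolds $M\subset\RR_+\times\RR^\infty$ with a $\theta$-structure. The morphisms are the compact $d$-dimensional submanifolds
\[W\subset[0,a]\times\RR_+\times\RR^\infty,\qquad a>0,\]
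with a $\theta$-structure. We write $(t,s,y)$ for the coordinates. The submanifolds must be \emph{neat}: they are products in the $s$-direction near $s=0$, and in the $t$-direction near $t=0$ and $t=a$. The source and target of $W$ are the faces $t=0$ and $t=a$, with the structures induced by the vector $\dell_t$, and $\dell_hW$ is the face $s=0$. Composition is concatenation. The subcategory $\hcob$ consists of all objects and all $h$-cobordisms.
\end{defn}

All cobordisms carry compatible collars of their faces, and diffeomorphisms and neat embeddings preserve the collars near the faces. Spaces of such maps have the $C^\infty$-topology for each collar width, and we take the colimit as the width tends to $0$. The spaces of objects and of morphisms are topologized as disjoint unions of quotients of the form
\[\bigl(\{\text{neat embeddings}\}\times\{\text{$\theta$-structures}\}\bigr)/\{\text{diffeomorphisms}\}.\]

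For a cobordism $W$ between objects $M$ and $Q$, we use the following notation.
\begin{itemize}
\item $G(W)$ is the group of diffeomorphisms which are the identity near the ends.
\item $E(W)$ is the space of neat embeddings in $[0,a]\times\RR_+\times\RR^\infty$, with $a$ variable, which are the given inclusions on the ends.
\item $\Bun(W)$ is the space of $\theta$-structures which restrict to $l_M$ and $l_Q$.
\end{itemize}
Let $L$ be another cobordism, from $P$ to $Q$. Then $\Emb(L,W)$ denotes the space of embeddings $j\colon L\to W-M$ which are the identity near $Q$, satisfy $j^{-1}(\dell_hW)=\dell_hL$, and preserve the horizontal collars near $\dell_hL$. The \emph{complement} $W_j$ of $j$ is the closure of $W-j(L)$. It is a cobordism from $M$ to $P$.

\medskip

We take the following three facts as known.

\smallskip\noindent
\textbf{(A)} \emph{Moduli spaces} (\cite[2.1]{GMTW}, \cite[Theorem 2.7 and Proposition 2.8]{Genauer}, \cite[Appendix A]{Perlmutter}). The quotient maps above are Serre fibrations and the spaces of neat embeddings are weakly contractible, whether or not the ends are held fixed. Thus $E(W)$ is weakly contractible, and
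\[q\colon E(W)\times\Bun(W)\to\cob(M,Q)\]
is a Serre fibration. It identifies the quotient by the free $G(W)$-action with the union of those components in which the cobordism is diffeomorphic to $W$ relative to the ends.

\smallskip\noindent
\textbf{(B)} \emph{Isotopy extension} (\cite[Chapter II]{Cerf}, \cite{Lima}). Restriction of neat embeddings to the ends is a Serre fibration. For a finite complex $K$, every homotopy $j_u\colon K\to\Emb(L,W)$ has the form $g_u\circ j_0$ for a homotopy $g_u\colon K\to G(W)$ with $g_0=\id$. In particular, every $G(W)$-equivariant map to $\Emb(L,W)$ is a Serre fibration.

\smallskip\noindent
\textbf{(C)} \emph{Uniqueness of collars} (\cite[Chapter II]{Cerf}). Spaces of collars are weakly contractible. Thus collar conditions do not affect the homotopy type of diffeomorphism groups, and $\Emb(Q\times[0,1],W)$ is weakly contractible. Moreover, if $L^+$ is obtained by attaching a collar $P\times[0,1]$ to the source of $L$, then the restriction map $\Emb(L^+,W)\to\Emb(L,W)$ has weakly contractible fibers. By (B), it is a weak equivalence.

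\begin{lem}\label{lem:fibration}
Let $\hcob(M,-)$ be the space of $h$-cobordisms with source $M$. The target map $\hcob(M,-)\to\ob\hcob$ is a Serre fibration.
\end{lem}

\begin{proof}
Consider a family of morphisms over a disk and a homotopy of their targets. By (A), the family is represented by embeddings and $\theta$-structures of a single cobordism, and the homotopy by a homotopy of the restrictions of these data to its target. This homotopy extends to the whole cobordism, relative to $M$: for the embeddings by (B), and for the $\theta$-structures because restriction is a fibration.
\end{proof}

\section{Composition with a fixed cobordism}\label{sec:gluing}

Let $L\colon P\to Q$ and $W\colon M\to Q$ be morphisms of $\cob$. Write $\Bun_Q(L)$ for the space of $\theta$-structures on $L$ which restrict to $l_Q$, with no condition on $P$. We define $\Emb_\theta(L,W)$ to be the homotopy fiber over $l_L$ of
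\[\Emb(L,W)\to\Bun_Q(L),\qquad j\mapsto l_W\circ Dj.\]

\begin{prop}\label{prop:gluing}
The homotopy fiber over $W$ of the map
\[L_*\colon\cob(M,P)\to\cob(M,Q),\qquad V\mapsto L\circ V,\]
is weakly equivalent to $\Emb_\theta(L,W)$. On corresponding components, $V$ is diffeomorphic to the complement $W_j$.
\end{prop}

\begin{proof}
Let $F$ be the pullback of the fibration $q$ in (A) along $L_*$. A point of $F$ is a morphism $V\in\cob(M,P)$ together with a diffeomorphism $\varphi\colon L\circ V\to W$ relative to the ends; we do not ask that $\varphi$ respect the $\theta$-structures. Since $E(W)$ is weakly contractible, the homotopy fiber of $L_*$ over $W$ is weakly equivalent to the homotopy fiber over $l_W$ of
\[F\to\Bun(W),\qquad(V,\varphi)\mapsto\varphi_*l_{L\circ V}.\]

Let $F'$ be the space of triples $(j,l,h)$, where $j\in\Emb(L,W)$, $l\in\Bun(W)$, and $h$ is a path from $l_L$ to $l\circ Dj$ in $\Bun_Q(L)$. The projection $F'\to\Bun(W)$ is a fibration with fiber $\Emb_\theta(L,W)$ over $l_W$. So it suffices to prove that
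\[F\to F',\qquad(V,\varphi)\mapsto(\varphi|_L,\ \varphi_*l_{L\circ V},\ \mathrm{const})\]
is a weak equivalence. The last assertion then holds because $\varphi(V)$ is the complement of $\varphi|_L$.

Both spaces map $G(W)$-equivariantly to $\Emb(L,W)$, so by (B) we may compare the fibers over an embedding $j$. The fiber of $F'$ is the homotopy fiber over $l_L$ of the restriction fibration $j^*\colon\Bun(W)\to\Bun_Q(L)$. The fiber of $F$ is the product of the actual fiber of $j^*$ with the space $E_j$ of pairs $(V,\varphi)$ in which $\varphi|_L=j$ and $V$ has no $\theta$-structure. It remains to see that $E_j$ is weakly contractible.

Fix an extension $j^+$ of $j$ to $L^+$. It provides the collar of $P$ in $W_j$, and so gives an inclusion $E(W_j)\subset E_j$. In a family $(V,\varphi)$ parametrized by a sphere, all $V$ contain a common collar of $P$, so the maps $\varphi$ restrict to a family of extensions of $j$ over this collar. By (C), this family can be deformed, relative to $L$, until it agrees with $j^+$ near $L$. By (B), the deformation is realized by composing the maps $\varphi$ with elements of $G(W)$. The family then lies in $E(W_j)$, which is weakly contractible by (A).
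\end{proof}

\section{Comparison with the $h$-cobordism space}\label{sec:comparison}

There is no restriction on the dimension in this section.

\subsection{\normalfont\textit{Morphisms to the empty manifold}}
By \cite[Section 1.1]{WJR}, we have
\[\HH(M)\simeq\coprod_WB\Diff(W;M).\]
Here $W$ runs through the $\dell$-trivial $h$-cobordisms on $M$, up to diffeomorphism relative to $M$, and $\Diff(W;M)$ consists of the diffeomorphisms which are the identity near $M$. The right-hand side is the same whether or not $W$ has a corner along $\dell M$: the two conventions differ by a fixed change of smooth structure along $\dell M$, near which all these diffeomorphisms are the identity. We give $W$ such a corner. It is then a cobordism from $M$ to $\varnothing$ with $\dell_hW=N$.

Let $\HH_\theta(M)\subset\cob(M,\varnothing)$ be the union of the components formed by $\dell$-trivial $h$-cobordisms. For these, $\Bun(W)$ is weakly contractible because $M\to W$ is a homotopy equivalence. Hence (A) and (C) give
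\begin{equation}\label{eq:H}
\HH_\theta(M)\simeq\coprod_WBG(W)\simeq\HH(M).
\end{equation}
In particular, $W$ has an essentially unique $\theta$-structure $l_W$ extending $l_M$. The structure $l_N$ which $N$ inherits is obtained from $l_W$ by means of the outward normal $-\dell_s$, as befits an outgoing boundary.

\begin{defn}\label{def:hemb}
For an object $P$, let $\Emb(P,N)$ be the space of embeddings $\iota\colon P\to\inter N$. We call $\iota$ an \emph{$h$-embedding} if $N-\inter\iota(P)$ is an $h$-cobordism between $\dell N$ and $\iota(\dell P)$. These form a union of components $\Emb^\sim(P,N)$. As in \cite[Definition 5.9]{RS}, $\Emb^\sim_\theta(P,N)$ is the homotopy fiber over $l_P$ of
\[\Emb^\sim(P,N)\to\Bun(\eps\oplus TP,\theta),\qquad\iota\mapsto l_N\circ(\id\oplus D\iota),\]
where the target is the space of $\theta$-structures on $P$.
\end{defn}

\subsection{\normalfont\textit{The quarter turn}}
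Choose a smooth arc $\gamma\colon[0,1]\to\RR_+^2$ from $(0,1)$ to $(1,0)$ which follows the top and the right side of the unit square, with the corner rounded off. We arrange that $\gamma(u)$ and $\gamma'(u)$ are always linearly independent, that the second coordinate never increases, and that $\gamma'(0)=(1,0)$ and $\gamma'(1)=(0,-1)$.

\begin{constr}
The \emph{quarter turn} of a neat submanifold $P\subset\RR_+\times\RR^\infty$ is
\[L_P=\bigcup_{u\in[0,1]}i_u(P)\ \subset\ \RR_+^2\times\RR^\infty,\qquad\text{where }\ i_u(r,y)=(r\gamma(u),y).\]
\end{constr}

The map $(r,u)\mapsto r\gamma(u)$ is a diffeomorphism $(0,\infty)\times[0,1]\to\RR_+^2-\{0\}$. So away from $t=s=0$, the set $L_P$ is a smooth copy of $\inter P\times[0,1]$. Near $t=s=0$ it coincides with $\RR_+^2\times\dell P$, because $P$ is neat. Near the rest of the face $t=0$ we have $r=s$, and near the rest of the face $s=0$ we have $r=t$. Therefore $L_P$ is neat. For large $a$, it is a cobordism from $P=i_0(P)$ to $\varnothing$ with horizontal boundary $i_1(P)$, which we also identify with $P$.

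As a space, $L_P$ is $P\times[0,1]$ with each interval over $\dell P$ collapsed to a point. It deformation retracts onto either face, so it is a $\dell$-trivial $h$-cobordism on $P$.

\begin{lem}\label{lem:turn}
Let $W$ be a cobordism from $M$ to $\varnothing$ with horizontal boundary $N$.
\begin{enumerate}
\item Restriction to the horizontal boundary,
\[\res\colon\Emb(L_P,W)\to\Emb(P,N),\]
has a section and is a weak equivalence.
\item The complement $W_j$ of $j\in\Emb(L_P,W)$ is an $h$-cobordism if and only if $(W;M,N)$ is a $\dell$-trivial $h$-cobordism and $\res(j)$ is an $h$-embedding.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $\delta>0$, choose a smooth function $\beta\colon\RR_+\to[0,1]$ which is $0$ near $0$ and $1$ on $[\delta,\infty)$. The vector field $\beta(s)\dell_u$ on $L_P$ vanishes near the horizontal boundary, and along the source it points inwards or vanishes. Its flow $\rho^\delta_\tau$, $0\leq\tau\leq1$, is thus an isotopy of embeddings $L_P\to L_P$ which is fixed near $\dell_hL_P$. Along a flow line $s$ never increases, and $u$ grows at unit speed while $s\geq\delta$. Since $s=0$ for $u=1$, it follows that $\rho^\delta_1(L_P)\subset\{s<\delta\}$.

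Take $\delta$ smaller than the widths of the horizontal collars of $L_P$ and $W$. Then $\sigma(\iota)=(\iota\times\id_{[0,\delta)})\circ\rho^\delta_1$ defines a section of $\res$. For a compact family of embeddings $j$, the families $j$ and $\sigma(\res j)$ agree on $\{s<\delta'\}$ for some $\delta'>0$. Precomposition with $\rho^{\delta'}_\tau$ deforms both to the same family. So $\res$ is injective, as well as surjective, on components and homotopy groups.

(ii) Put $\iota=\res(j)$. We have $\dell_hW_j=N-\inter\iota(P)$, so under either condition $\iota$ is an $h$-embedding, and hence a homotopy equivalence. The inclusion $W_j\to W$ is a homotopy equivalence because $P\to L_P$ is one. Finally, $j\circ i_u$ is a homotopy from $P\to W_j\to W$ to $P\xrightarrow{\iota}N\to W$. Thus $M\to W_j\leftarrow P$ are homotopy equivalences exactly when $M\to W\leftarrow N$ are.
\end{proof}

\subsection{\normalfont\textit{The fiber sequence}}
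Let $P$ be an object, and extend $l_P$ to a $\theta$-structure $l_L$ on $L=L_P$. This makes $L$ a morphism $P\to\varnothing$ of $\cob$. By Lemma \ref{lem:turn}(ii), composition with $L$ sends $h$-cobordisms to $\dell$-trivial $h$-cobordisms.

\begin{prop}\label{prop:fiber}
The homotopy fiber of $L_*\colon\hcob(M,P)\to\HH_\theta(M)$ over $(W;M,N)$ is weakly equivalent to $\Emb^\sim_\theta(P,N)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:gluing} and Lemma \ref{lem:turn}(ii), this homotopy fiber is the part of $\Emb_\theta(L,W)$ where $\res(j)$ is an $h$-embedding.

Let $b_u\colon\eps\oplus TP\to TL$ be given by $Di_u$ on $TP$ and by the vector $(\gamma'(u),0)$ on $\eps$. This vector is tangent to $L$ and transverse to $i_u$, also at $r=0$, so the $b_u$ form a homotopy of bundle maps. The map $b_0$ uses $\dell_t$ and the map $b_1$ uses $-\dell_s$. As each $j$ preserves the horizontal collars, the square
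\[\xymatrix@C=5em{
\Emb(L,W)\ar[r]^-{j\,\mapsto\,l_W\circ Dj}\ar[d]_{\res}&\Bun_\varnothing(L)\ar[d]^{b_1^*}\\
\Emb(P,N)\ar[r]&\Bun(\eps\oplus TP,\theta)
}\]
commutes, where the bottom map is given by the formula in Definition \ref{def:hemb}. The left map is a weak equivalence by Lemma \ref{lem:turn}(i), and so is the right map, since $i_1$ is a homotopy equivalence. The path $l_L\circ b_u$ joins $l_P$ to $b_1^*l_L$. Hence the homotopy fiber of the top map over $l_L$ is weakly equivalent to that of the bottom map over $l_P$. Now restrict to the $h$-embeddings.
\end{proof}

\section{The loop space of the $h$-cobordism category}\label{sec:loops}

We need the following classical consequence of the realization of Whitehead torsion \cite[Theorem 11.1]{Milnor} and the $s$-cobordism theorem \cite{Kervaire}, both taken relative to the boundary; see also \cite[Theorem 3.15]{HJ}.

\begin{thm}\label{thm:classical}
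Let $V$ be an $h$-cobordism of dimension at least $6$, with ends $Q$ and $P$, whose horizontal boundary is a product (possibly empty). Then there is an $h$-cobordism $U$ with one end $P$ such that $V\cup_PU\cong Q\times[0,1]$ relative to $Q$.
\end{thm}

\begin{lem}\label{lem:inverse}
If $V$ has dimension $d\geq7$, then the hypothesis on its horizontal boundary can be dropped.
\end{lem}

\begin{proof}
Theorem \ref{thm:classical}, applied to $\dell_hV$, gives an $h$-cobordism $A$ with one end $\dell P$ such that $\dell_hV\cup A$ is a product. Applied to $A$, it shows that $A$ embeds in a collar of $\dell P$ in $P$, relative to $\dell P$. Let $P'$ be the closure of $P-A$. The inclusion $P'\to P$ is an $h$-embedding. By Lemma \ref{lem:turn}, it extends to an embedding $L_{P'}\to L_P$ whose complement $U_1$ is an $h$-cobordism from $P$ to $P'$ with $\dell_hU_1=A$. Now Theorem \ref{thm:classical} applies to $V\cup U_1$ and gives $U_2$. Take $U=U_1\cup U_2$.
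\end{proof}

\begin{prop}\label{prop:equivalence}
For $d\geq7$, composition on either side with a morphism of $\hcob$ is a weak equivalence between morphism spaces of $\hcob$.
\end{prop}

\begin{proof}
Let $V\colon P\to Q$ be an $h$-cobordism, and let $W\in\cob(M,Q)$. Two applications of Lemma \ref{lem:inverse} give abstract cobordisms $U$ and $U'$ with $V\cup U\cong Q\times[0,1]$ and $U\cup U'\cong P\times[0,1]$. Consider the restriction maps
\[\Emb(V\cup U\cup U',W)\to\Emb(V\cup U,W)\to\Emb(V,W).\]
By (C), the middle space is weakly contractible and the composite is a weak equivalence. So $\Emb(V,W)$ is weakly contractible. The same holds for $\Bun_Q(V)$, as $Q\to V$ is a homotopy equivalence, and therefore for $\Emb_\theta(V,W)$. By Proposition \ref{prop:gluing}, $V_*\colon\cob(M,P)\to\cob(M,Q)$ is a weak equivalence.

For $Y\in\cob(M,P)$, the inclusions $Y\to V\circ Y$ and $P\to V\leftarrow Q$ are homotopy equivalences, and likewise on horizontal boundaries. Hence $Y$ is an $h$-cobordism if and only if $V\circ Y$ is one, and $V_*$ restricts to a weak equivalence $\hcob(M,P)\to\hcob(M,Q)$.

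The claim for precomposition follows by symmetry. The reflection $t\mapsto a-t$, together with the sign change on $\eps$ in the structures of objects, is an isomorphism of $\hcob$ with its opposite category.
\end{proof}

Let $N_\bullet$ be the semi-simplicial nerve of $\hcob$, so that $B\hcob=\|N_\bullet\|$. We use two properties of a map $X_\bullet\to Y_\bullet$ of semi-simplicial spaces. If it is a weak equivalence in each degree, then its realization is a weak equivalence \cite[Theorem 2.2]{ERW}. If the squares which it forms with the face maps are all homotopy cartesian, then the homotopy fibers of $X_0\to Y_0$ map by weak equivalences to those of $\|X_\bullet\|\to\|Y_\bullet\|$. This is Segal's theorem \cite[Proposition 1.6]{Segal}, \cite[Theorem 2.12]{ERW}.

\begin{prop}\label{prop:loops}
For $d\geq7$, there is a weak equivalence $\hcob(M,M)\simeq\Omega_MB\hcob$.
\end{prop}

\begin{proof}
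Let $X_p$ be the space of strings $M\to P_0\to\dots\to P_p$ in $\hcob$, with $i$-th face map omitting $P_i$. By Lemma \ref{lem:fibration}, the projection $X_p\to N_p$ is a Serre fibration with fiber $\hcob(M,P_0)$. On fibers, $d_i$ is the identity for $i>0$, and $d_0$ is a weak equivalence by Proposition \ref{prop:equivalence}. Segal's theorem gives a homotopy fiber sequence
\[\hcob(M,M)\to\|X_\bullet\|\to B\hcob.\]

It remains to show that $\|X_\bullet\|$ is weakly contractible. Let $c\colon M\to M$ be a cylinder. Precomposition with $c$ is a map $c^*\colon X_\bullet\to X_\bullet$ over $N_\bullet$. It is a weak equivalence on fibers by Proposition \ref{prop:equivalence}, so $\|c^*\|$ is a weak equivalence. On the other hand, let $k\colon X_p\to X_{p+1}$ place $c$ in front of a string as a new arrow. Then $d_0k=c^*$, $d_{i+1}k=kd_i$, and the initial vertex of $k(x)$ is always $c$. Therefore
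\[(x,w)\mapsto\bigl(k(x),(u,(1-u)w)\bigr),\qquad x\in X_p,\ w\in\Delta^p,\ u\in[0,1],\]
is a homotopy from $\|c^*\|$ to a constant map.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Proposition \ref{prop:fiber}, with $P=M$, gives a homotopy fiber sequence
\[\Emb^\sim_\theta(M,N)\to\hcob(M,M)\to\HH_\theta(M)\]
over $W$. The middle term is $\Omega_MB\hcob$ by Proposition \ref{prop:loops}, and the base is $\HH(M)$ by \eqref{eq:H}.\qed

\begin{rem}
The comparison map agrees up to homotopy with that of \cite{RS}. The inclusions $X_p\subset N_{p+1}$ contract the map $\|X_\bullet\|\to B\hcob$ to $M$, so the equivalence in Proposition \ref{prop:loops} is the usual one, which regards a morphism as a path. Attaching the quarter turn and straightening the corner both replace a collar $M\times[0,1]$ of the target by $M\times[0,1]$ with its upper corner rounded, and both extend diffeomorphisms over this piece by the identity.
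\end{rem}

\begin{rem}
The dimension restriction comes only from Lemma \ref{lem:inverse}. Theorem \ref{thm:classical} also holds for $5$-dimensional $h$-cobordisms between closed manifolds, by \cite[Theorem 4]{Stallings} (see \cite[Proposition 3.11]{HJ}). With this input, the same proof gives Theorem \ref{thm:main} for $d=6$ as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} L. Basualdo Bonatto, \emph{Decoupling decorations on moduli spaces of manifolds}, arXiv:2008.01643.

\bibitem{Cerf} J. Cerf, \emph{Topologie de certains espaces de plongements}, Bull. Soc. Math. France \textbf{89} (1961), 227--380.

\bibitem{ERW} J. Ebert and O. Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

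\bibitem{Genauer} J. Genauer, \emph{Cobordism categories of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{364} (2012), 519--550; arXiv:0810.0581.

\bibitem{HJ} J.-C. Hausmann and B. Jahren, \emph{A simplification problem in manifold theory}, Enseign. Math. \textbf{64} (2018); arXiv:1802.03186.

\bibitem{Kervaire} M. Kervaire, \emph{Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment. Math. Helv. \textbf{40} (1965), 31--42.

\bibitem{Lima} E. L. Lima, \emph{On the local triviality of the restriction map for embeddings}, Comment. Math. Helv. \textbf{38} (1964), 163--164.

\bibitem{Milnor} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{ME} S. Mu\~noz-Ech\'aniz, \emph{A Weiss--Williams theorem for spaces of embeddings and the homotopy type of spaces of long knots}, arXiv:2311.05541.

\bibitem{Perlmutter} N. Perlmutter, \emph{Cobordism category of manifolds with Baas--Sullivan singularities}, M\"unster J. Math. \textbf{8} (2015).

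\bibitem{RS} G. Raptis and W. Steimle, \emph{On the $h$-cobordism category. I}, arXiv:1805.04395.

\bibitem{Segal} G. Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{Stallings} J. Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 245--254.

\bibitem{WJR} F. Waldhausen, B. Jahren and J. Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Stud. 186, Princeton Univ. Press, 2013.

\end{thebibliography}

\end{document}
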